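\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}

\title{Strong diamagnetism at all field strengths for monotone radial fields and on non-positively curved disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove a comparison principle for magnetic Laplacians with rotational symmetry: if a radial field is non-negative and non-decreasing, then adding another such field cannot lower a non-negative ground state energy. Hence the lowest Neumann and Steklov eigenvalues increase with the field strength, over its whole range, for all these fields in the disk and for the constant field on every disk of revolution with non-positive curvature. This was known only for the constant field in the flat disk. We also show that the hypotheses cannot be dropped. In particular, monotonicity fails for the Steklov problem on every spherical cap, and for the Neumann problem on every cap whose radius exceeds an explicit angle, close to $90.45^\circ$.
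\end{abstract}

\section{Introduction}\label{s:intro}

We are interested in how the ground state energy of a magnetic Laplacian in the unit disk $\D\subset\R^2$ depends on a magnetic field that need not be constant. To a bounded radial field $B=B(r)$ we associate its flux function and a vector potential,
\[
\Phi(r)=\Phi_B(r):=\int_0^rB(t)\,t\,dt,\qquad \mathbf A_B(x):=\frac{\Phi_B(r)}{r^2}\,(-x_2,x_1).
\]
Given a continuous radial function $\mu$ on $\overline\D$ and $\gamma\in\R$, we consider on $H^1(\D)$ the quadratic form
\[
Q_{B,\mu,\gamma}[u]:=\int_\D\Big(|(i\nabla+\mathbf A_B)u|^2-\mu|u|^2\Big)\,dx+\gamma\int_{\partial\D}|u|^2 .
\]
The lowest Robin eigenvalue, with a continuous radial weight $w>0$, and the lowest Steklov eigenvalue are
\[
\lambda(B;w,\gamma):=\inf_u\frac{Q_{B,0,\gamma}[u]}{\int_\D w|u|^2},\qquad
\sigma(B):=\inf_u\frac{Q_{B,0,0}[u]}{\int_{\partial\D}|u|^2}.
\]
The Neumann problem corresponds to $\gamma=0$.

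One speaks of \emph{strong diamagnetism} when such an eigenvalue increases with the strength $b$ of the field $bB$. In superconductivity, this is what makes the linearized third critical field a single number \cite{FH10}. It does not follow from the diamagnetic inequality, and two ordered fields need not have ordered ground state energies \cite{Er}. For a constant field in a smooth planar domain, Fournais and Helffer proved it for large $b$ \cite{FH07}. Fournais and Persson Sundqvist showed that it fails in thin annuli, and that in $\D$ it fails at arbitrarily large $b$ for some positive radial fields \cite{FPS}. It also fails for the constant field in $\D$ when $\gamma$ is very negative \cite{KS}.

Results covering \emph{all} $b>0$ are recent, and concern the constant field in the flat disk. Helffer and Nicoleau treated the Steklov problem \cite{HN}. For the Neumann problem, Helffer and L\'ena proved Saint-James' formula \cite{SJ} for the crossings of consecutive angular momenta and conjectured monotonicity \cite{HL}; L\'ena and Sundqvist then proved this conjecture \cite{LS}. These proofs rest on Kummer functions. To our knowledge, the question of monotonicity at all field strengths has remained open for variable fields and for curved disks, where such explicit solutions are in general not available.

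Our first goal is an inequality for ground states: their angular momentum never exceeds the mean value of the enclosed flux.

\begin{theorem}\label{th:flux}
Let $B\in C^1([0,1])$ be positive and non-decreasing, let $\mu\ge0$ and $\gamma\in\R$. Assume that $Q_{B,\mu,\gamma}\ge0$ and that this form vanishes at $u=f(r)e^{in\theta}\ne0$. Then
\begin{equation}\label{eq:flux}
\int_\D\big(\Phi(r)-n\big)|u|^2\,dx\ge0 .
\end{equation}
The inequality is strict unless $B$ is constant, $\mu\equiv0$, and the form also vanishes at a non-zero function of angular momentum $n-1$.
\end{theorem}

Let $\C$ be the cone of bounded, non-negative and non-decreasing functions on $[0,1]$. From Theorem \ref{th:flux} we obtain our main result.

\begin{theorem}\label{th:comparison}
Let $B_1\in\C$ and $B_2-B_1\in\C$. For every $\mu\ge0$ and every $\gamma\in\R$,
\[
Q_{B_1,\mu,\gamma}\ge0\quad\Longrightarrow\quad Q_{B_2,\mu,\gamma}\ge0 .
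\]
Therefore $\sigma(B_1)\le\sigma(B_2)$, and $\lambda(B_1;w,\gamma)\le\lambda(B_2;w,\gamma)$ whenever $\lambda(B_1;w,\gamma)\ge0$.
\end{theorem}

No monotonicity is required of $\mu$ or of $w$.

\begin{corollary}\label{cor:sd}
Let $B\in\C$ be non-zero on a set of positive measure. Then $b\mapsto\sigma(bB)$ is strictly increasing in $[0,+\infty)$. So is $b\mapsto\lambda(bB;w,\gamma)$, for every $w$ and every $\gamma\ge0$. For $\gamma<0$, the latter map is strictly increasing from the first $b$ at which it is non-negative.
\end{corollary}

The weight allows us to treat surfaces. A \emph{disk of revolution} is a smooth, compact, rotationally symmetric Riemannian disk $\Sigma$. It can be written as $(\overline\D,w(r)|dx|^2)$. By conformal invariance of the energy, its lowest Neumann and Steklov eigenvalues in the constant field $b$ are
\[
\lambda_\Sigma(b)=\lambda(bw;w,0),\qquad\sigma_\Sigma(b)=w(1)^{-1/2}\sigma(bw).
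\]

\begin{corollary}\label{cor:surfaces}
Let $\Sigma$ be a disk of revolution in which every concentric disk has non-positive total curvature. Then $\lambda_\Sigma$ and $\sigma_\Sigma$ are strictly increasing in $[0,+\infty)$. This applies to every $\Sigma$ with Gauss curvature $K\le0$, and in particular to all hyperbolic disks.
\end{corollary}

We then show that each of the three hypotheses is needed: the monotonicity of the field, the sign of the energy, and the monotonicity of the increment.

\begin{theorem}\label{th:sharp}~
\begin{enumerate}[(i)]
\item If $B\in C^1([0,1])$ is positive, non-increasing and not constant, then $b\mapsto\sigma(bB)$ has a negative right derivative at infinitely many points.
\item For every $\varepsilon>0$, there exists $\gamma<0$ such that $b\mapsto\lambda(b;1,\gamma)$ has a negative right derivative at a point where its value is $-\varepsilon$.
\item There exist $B_1\le B_2$ in $\C$ with $\sigma(B_2)<\sigma(B_1)$.
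\end{enumerate}
\end{theorem}

On a spherical cap, $w$ is decreasing. Thus, \emph{on a geodesic disk of constant curvature $K$, the map $\sigma_\Sigma$ is monotone if and only if $K\le0$}.

Finally, we consider the Neumann problem in positive curvature. Let $\Theta_0$ be the minimum over $\xi\in\R$ of the lowest Neumann eigenvalue of $-\frac{d^2}{dt^2}+(t-\xi)^2$ on $\R^+$. It is attained at a unique point $\xi_0>0$, and $\Theta_0=\xi_0^2<1$ \cite[Section 3.2]{FH10}. Let $u_0$ be the corresponding positive normalized eigenfunction.

\begin{theorem}\label{th:caps}
For every disk of revolution $\Sigma$, there is a sequence $b_j\to+\infty$ along which the right derivative of $\lambda_\Sigma$ satisfies
\[
\limsup_{j\to\infty}\ (\lambda_\Sigma)'_+(b_j)\le\Theta_0-\xi_0\,u_0(0)^2\,\frac{2\pi|\Sigma|}{|\partial\Sigma|^2}.
\]
In particular, on a cap of radius $\vartheta$ in the unit sphere, $\lambda_\Sigma$ is not monotone in any half-line if $1+\cos\vartheta<u_0(0)^2/\xi_0$.
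\end{theorem}

Numerically, $u_0(0)^2/\xi_0\simeq0.9922$, so the condition reads $\vartheta>\vartheta_*$ with $\vartheta_*\simeq90.45^\circ$. For the flat disk, the right-hand side is the limiting slope found in \cite{HL}. Theorem \ref{th:caps} is the counterpart for surfaces of the flux criterion of \cite{FPS}.

Let us be clear about what is left open. L\'ena and Sundqvist ask whether strong diamagnetism holds at all field strengths in every simply connected planar domain \cite{LS}. In conformal coordinates, this is the case where $\log w$ is harmonic but not radial. Corollary \ref{cor:surfaces} covers the case where $\log w$ is subharmonic and radial. Our proof uses the symmetry and does not answer their question.

Section \ref{s:radial} reduces the problem to Riccati equations. Section \ref{s:consecutive} compares consecutive angular momenta and contains the proof of Theorem \ref{th:flux}. The remaining statements are proved in Sections \ref{s:mono}, \ref{s:sharp} and \ref{s:large}.

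\section{Radial solutions}\label{s:radial}

In this section and the next, $B\in C^1([0,1])$ is positive and $\mu$ may have any sign. We use the variable $s=\log r\in(-\infty,0]$. Primes denote derivatives in $s$, and $\dot B:=dB/dr$. We set
\[
v_k:=\Phi-k,\qquad\varrho:=r^2B=v_k',\qquad m:=r^2\mu .
\]
The form is diagonal in the Fourier decomposition with respect to $\theta$, and
\begin{equation}\label{eq:sector}
\frac1{2\pi}Q_{B,\mu,\gamma}[ge^{ik\theta}]=\int_{-\infty}^0\big(|g'|^2+(v_k^2-m)|g|^2\big)\,ds+\gamma|g|^2\big|_{s=0}.
\end{equation}
Since $v_{-k}^2>v_k^2$ for $k\ge1$, a negative angular momentum never carries a ground state.

For $k\ge0$, let $f_k$ be the regular solution of $f''=(v_k^2-m)f$. The coefficient is $k^2+O(r^2)$, so we can normalize $f_k$ in such a way that, as $r\to0$,
\begin{equation}\label{eq:origin}
f_k=r^k\big(1+O(r^2)\big),\qquad\Lambda_k:=f_k'/f_k=k+O(r^2).
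\end{equation}

\begin{lemma}\label{lem:positive}
If $Q_{B,\mu,\gamma}\ge0$, then for all $k\ge0$ we have $f_k>0$ in $(-\infty,0]$ and $\Lambda_k(0)\ge-\gamma$. Equality holds if and only if the form vanishes at a non-zero function of angular momentum $k$, and this function is then a multiple of $f_ke^{ik\theta}$.
\end{lemma}

\begin{proof}
Suppose that $f_k$ has a first zero $s_0\le0$. Then $g=f_k1_{s\le s_0}$ makes \eqref{eq:sector} vanish, so it is a minimizer. It therefore solves the differential equation and the Robin condition. Hence $g=g'=0$ at $s=0$, and $g\equiv0$, which is absurd. Next, for $g=f_k$, the value of \eqref{eq:sector} is $f_k(0)^2(\Lambda_k(0)+\gamma)$. Finally, any minimizer is a regular solution.
\end{proof}

Assume that the $f_k$ are positive. Then $\Lambda_k'=v_k^2-m-\Lambda_k^2$. We introduce
\[
P_k:=\Lambda_k+v_k\quad(k\ge0),\qquad D_k:=\Lambda_{k-1}-\Lambda_k\quad(k\ge1).
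\]
By \eqref{eq:origin}, both $P_k$ and $1+D_k$ are $O(r^2)$. The Riccati equation gives
\begin{align}
P_k'&=\varrho-m-P_k(P_k-2v_k),&(f_k^2P_k)'&=f_k^2\,(\varrho-m+P_k^2),\label{eq:P}\\
D_k'&=2v_k+1-2\Lambda_kD_k-D_k^2,&(f_k^2D_k)'&=f_k^2\,(2v_k+1-D_k^2).\label{eq:D}
\end{align}
We will use several times the following consequence of the variation of constants formula:
\begin{equation}\label{eq:vc}
\text{if }y=O(r^2)\text{ and }h=c+O(r^2)\text{ with }c\ge0,\text{ then }\ y(s)=\int_{-\infty}^se^{-\int_t^sh}\,(y'+hy)(t)\,dt .
\end{equation}

\section{Consecutive angular momenta}\label{s:consecutive}

In the first three subsections, we fix $n\ge1$ and assume that $f_n$ and $f_{n-1}$ are positive. We write $f,v,\Lambda,D$ for $f_n,v_n,\Lambda_n,D_n$.

\subsection{A contiguity identity for variable fields}

Let $\Lambda^0$ be the function $\Lambda_n$ for the same field and for $\mu\equiv0$. In that case the regular solution is positive, convex and non-decreasing in $s$, so $\Lambda^0\ge0$. We set
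\[
p:=\Lambda^0+v,\qquad q:=\Lambda^0-v,\qquad\delta:=\Lambda^0-\Lambda .
\]
By \eqref{eq:P}, $p>0$. Moreover $\delta'+(\Lambda^0+\Lambda)\delta=m$. By \eqref{eq:vc}, $\delta\ge0$ if $\mu\ge0$, and $\delta\le0$ if $\mu\le0$. In these variables,
\begin{equation}\label{eq:system}
\begin{gathered}
2v=p-q,\qquad2\Lambda=p+q-2\delta,\qquad p'=\varrho-pq,\qquad q'=-\varrho-pq,\\
D'=p-q+1-(p+q-2\delta)D-D^2 .
\end{gathered}
\end{equation}
If $B$ is non-decreasing, then $\varrho\ge2\Phi$, and therefore
\begin{equation}\label{eq:qrho}
q+\varrho=\Lambda^0+n+\varrho-\Phi>0 .
\end{equation}
We now define
\[
N:=p+1+D,\qquad W:=-qN-\varrho D .
\]

\begin{lemma}\label{lem:W}
We have
\begin{equation}\label{eq:W}
W'+(p+q+D-1)\,W=-D\,\big(r^3\dot B+2(q+\varrho)\delta\big),
\end{equation}
and \eqref{eq:vc} applies to this equation.
\end{lemma}

\begin{proof}
From \eqref{eq:system},
\[
W'=\varrho\,(N-q-D')+q\,(pN+pq-D')-\varrho'D .
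\]
The term $2\delta D$ in $D'$ contributes $-2(q+\varrho)\delta D$. With this term removed, the two brackets are
\[
N-q-D'=D\,(p+q+D+1),\qquad pN+pq-D'=(p+q+D-1)\,N .
\]
Adding $(p+q+D-1)W$ leaves $-(\varrho'-2\varrho)D=-r^3\dot B\,D$. Finally, $W=O(r^2)$ and $p+q+D-1=2n-2+O(r^2)$.
\end{proof}

\begin{remark}
For a constant field and $\mu\equiv0$, the lemma gives $W\equiv0$. This is a contiguity relation between Kummer functions, of the kind that determines the crossings in \cite{SJ,HL,HN}. For a monotone field the relation becomes an inequality, and this is all we need.
\end{remark}

\subsection{A barrier}

For a function $g$, we write $Tg:=g'+(2\Lambda+2)g$, so that $(r^2f^2g)'=r^2f^2\,Tg$. On the set where $D\le0$, we define
\[
Z:=\begin{cases}D&\text{if }D\le-1,\\ pD/N&\text{if }-1\le D\le0.\end{cases}
\]
The two expressions agree at $D=-1$. Since $p>0$, the function $Z$ is locally Lipschitz, and $|Z|\le|D|$.

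\begin{lemma}\label{lem:Z}
Almost everywhere on the set where $D\le0$,
\begin{equation}\label{eq:Z}
S:=2v-TZ=\begin{cases}D^2-2D-1&\text{if }D\le-1,\\[2pt] N^{-2}\big((1+D)\,W+2pD^2\delta\big)&\text{if }-1<D\le0.\end{cases}
\end{equation}
If $D$ has a first zero $s_1\le0$, then
\begin{equation}\label{eq:moment}
\int_{-\infty}^{s_1}2v\,r^2f^2\,ds=\int_{-\infty}^{s_1}S\,r^2f^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Almost everywhere on $\{D\le-1\}$ we have $Z'=D'$, and the first formula is \eqref{eq:D}. For $D>-1$, the partial derivatives of $Z$ with respect to $p$ and $D$ are $D(1+D)/N^2$ and $p(p+1)/N^2$. Using \eqref{eq:system}, we get
\[
N^2\,TZ=D(1+D)(\varrho-pq)+p(p+1)(p-q+1-D^2)+(p+q-2\delta)\,pD^2+2pDN .
\]
We subtract this from $(p-q)N^2$.
\begin{itemize}
\item The terms containing $\varrho$ or $\delta$ give $-\varrho D(1+D)+2pD^2\delta$.
\item The terms containing $q$ give $-q(N^2-pN)=-qN(1+D)$.
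\item The other terms give $p\big((N-D)^2-(p+1)^2\big)=0$.
\end{itemize}
This proves \eqref{eq:Z}. Equation \eqref{eq:moment} follows because $r^2f^2Z$ vanishes at $-\infty$ and at $s_1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:flux}}

If $n\le0$, then $\Phi-n>0$ and there is nothing to prove. Let $n\ge1$. By Lemma \ref{lem:positive}, $f_n$ and $f_{n-1}$ are positive, $u$ is a multiple of $f_ne^{in\theta}$, and
\[
D(0)=\Lambda_{n-1}(0)+\gamma\ge0 .
\]
Since $D\to-1$ at $-\infty$, the function $D$ has a first zero $s_1\le0$.

In $(-\infty,s_1)$ we have $D<0$, $\dot B\ge0$ and $\delta\ge0$. By \eqref{eq:qrho}, the right-hand side of \eqref{eq:W} is non-negative there, and hence so is $W$. Then \eqref{eq:Z} shows that $S\ge0$; note that $D^2-2D-1\ge2$ for $D\le-1$. By \eqref{eq:moment},
\[
\int_{-\infty}^{s_1}v\,r^2f^2\,ds\ge0 .
\]
Since $v$ is increasing, this forces $v(s_1)>0$, and so $v>0$ in $[s_1,0]$. As $dx=r^2\,ds\,d\theta$, we have proved \eqref{eq:flux}.

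The inequality is strict if $s_1<0$. Suppose that $s_1=0$, which means that the form also vanishes in angular momentum $n-1$. If $B$ is not constant, or if $\mu\not\equiv0$, the right-hand side of \eqref{eq:W} is positive on some interval. Then $W>0$ near $s=0$, hence $S>0$ near $s=0$, and the inequality is again strict.\qed

\subsection{Ordering of the angular momenta}

The next lemma is only needed for the counterexamples. The field is not assumed to be monotone.

\begin{lemma}\label{lem:order}
Assume that $\mu<B$ and that all the $f_k$ are positive.
\begin{enumerate}[(i)]
\item We have $P_k>0$ and $D_k>-1$.
\item The function $D_k$ has at most one zero. It is negative before this zero and positive after it.
\item The sequence $(\Lambda_k(0))_{k\ge0}$ attains its minimum at no more than two indices, which are consecutive. If $D_n(0)=0$, it attains its minimum at $n-1$ and $n$, and
\begin{equation}\label{eq:crossing}
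2\int_{-\infty}^0v_nf_n^2\,ds=-\int_{-\infty}^0(1-D_n^2)f_n^2\,ds<0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:P} gives $P_k>0$. We can rewrite \eqref{eq:D} as
\[
(1+D_k)'+(2\Lambda_k+D_k-1)(1+D_k)=2P_k ,
\]
and \eqref{eq:vc} gives $1+D_k>0$. Point (ii) follows from the Wronskian identity
\begin{equation}\label{eq:wronskian}
(f_{k-1}f_kD_k)(s)=\int_{-\infty}^s(2v_k+1)f_{k-1}f_k\,dt ,
\end{equation}
since $2v_k+1$ is increasing and negative near $-\infty$.

We claim that, for $k\ge2$, $D_k(0)\ge0$ implies $D_{k-1}(0)>0$. Otherwise, by (i) and (ii), both functions take values in $(-1,0]$ up to the zero $s_1$ of $D_k$. On this interval, the Riccati equations give
\[
\big(f_{k-1}^2(D_{k-1}-D_k)\big)'=f_{k-1}^2\,(2-D_{k-1}^2-D_k^2)>0 .
\]
Hence $D_{k-1}(s_1)>0$, a contradiction. By the claim, the sequence $(\Lambda_k(0))$ first decreases strictly and then increases strictly, with at most one tie between the two phases. Finally, \eqref{eq:crossing} is the integral of the second equation in \eqref{eq:D}.
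\end{proof}

\section{Monotonicity in the field}\label{s:mono}

\begin{proof}[Proof of Theorem \ref{th:comparison}]
Let $E(B)$ be the lowest eigenvalue of the operator in $L^2(\D)$ associated with $Q_{B,\mu,\gamma}$.

We first make two reductions. A ground state cannot vanish identically on $\partial\D$, since its Fourier components would then have zero Cauchy data. Replacing $\gamma$ with $\gamma+\varepsilon$, and letting $\varepsilon\to0$ at the end, we can therefore assume that $E(B_1)>0$. Next, the Cauchy--Schwarz inequality gives $\|\mathbf A_B\|_\infty\le C\|B\|_{L^2(\D)}$, so $E$ is continuous for the $L^2$ norm of the field. We can thus assume that $B_1$ and $G:=B_2-B_1$ are $C^1$, positive and non-decreasing.

For $t\in[0,1]$, let $E(t):=E(B_1+tG)$. This function is the minimum of the lowest eigenvalues $E_k(t)$ in the angular momentum sectors. Each $E_k$ is simple, hence analytic in $t$, and only finitely many of them are involved.

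Suppose that $E(t)=E_n(t)\ge0$, and let $u$ be the corresponding normalized eigenfunction. With $\Phi:=\Phi_{B_1+tG}$, the Feynman--Hellmann formula gives
\[
\frac{dE_n}{dt}=2\int_\D(\Phi-n)\,\frac{\Phi_G}{r^2}\,|u|^2\,dx .
\]
This is positive if $n\le0$. If $n\ge1$, we apply Theorem \ref{th:flux} with $\mu+E(t)\ge0$ in place of $\mu$. It shows in particular that $\Phi(r_0)=n$ for some $r_0\in(0,1)$. The function $\Phi_G/r^2=\int_0^1G(r\tau)\tau\,d\tau$ is positive and non-decreasing, and $\Phi-n$ has the sign of $r-r_0$. Therefore
\[
\frac{dE_n}{dt}\ge2\,\frac{\Phi_G(r_0)}{r_0^2}\int_\D(\Phi-n)|u|^2\,dx\ge0 .
\]
Thus the continuous function $t\mapsto E(t)$ has a non-negative right derivative wherever it is non-negative. Since $E(0)>0$, it is non-decreasing, and $E(B_2)>0$.

For the two inequalities between eigenvalues, we choose $(\mu,\gamma)=(0,-\sigma(B_1))$ in the first case and $\mu=\lambda(B_1;w,\gamma)\,w$ in the second.
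\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sd}]
By Theorem \ref{th:comparison}, the maps are non-decreasing on the stated ranges. Each one is, locally, the minimum of finitely many angular momentum branches, and these are analytic in $b\in\R$. If the map were constant on an interval, one branch would be constant on $\R$.

This is impossible. For $k=0$, the branch is strictly larger at $b\neq0$ than at $b=0$. For $k\ne0$ and $bk>0$, we have $(b\Phi+k)^2>(b\Phi-k)^2$ wherever $\Phi>0$, so the branch is strictly larger at $-b$ than at $b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
We have $K=-(2w)^{-1}\Delta\log w$, so the total curvature of $\{|x|<r\}$ is $-\pi r\,\dot w(r)/w(r)$. The hypothesis therefore means that $w\in\C$, and we apply Corollary \ref{cor:sd} with $B=w$.
\end{proof}

\begin{remark}
Let $B\in\C$ with $B(0)>0$. Theorem \ref{th:comparison} gives $\lambda(bB;1,0)\ge\lambda(bB(0);1,0)$, which tends to $+\infty$ with $b$. The equation $\lambda(\kappa HB;1,0)=\kappa^2$, which defines the local third critical field, has therefore exactly one solution $H>0$ for every $\kappa>0$. For constant $B$, this was obtained in \cite{LS}.
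\end{remark}

\section{Optimality of the assumptions}\label{s:sharp}

The counterexamples all occur at crossings, whose existence we check first.

\begin{lemma}\label{lem:exist}
Let $B\in C^1([0,1])$ be positive, let $\mu\le0$ and $n\ge1$. There exists $b_n>0$ such that $D_n(0)=0$ for the field $b_nB$. With $\gamma:=-\Lambda_n(0)<0$, the form $Q_{b_nB,\mu,\gamma}$ is non-negative and vanishes at $f_ne^{in\theta}$. The numbers $b_n$ are pairwise distinct.
\end{lemma}

\begin{proof}
Since $\mu\le0$, the $f_k$ are positive and $\Lambda_k\ge0$, with $\Lambda_n(0)>0$. For $b=0$, \eqref{eq:wronskian} gives $D_n(0)<0$.

Let $b>0$ be such that $D_n(0)\le0$. By Lemma \ref{lem:order}, $-1<D_n\le0$ everywhere, so that $D_n'\ge2v_n$ by \eqref{eq:D}. Hence $\int_{-1}^02v_n\,ds\le1$, which fails for large $b$. The existence of $b_n$ follows by continuity.

The integral in \eqref{eq:sector} is a non-negative form in $g$. For $k\ge0$ and a given boundary value, it is minimized by a multiple of $f_k$, so it is at least $\Lambda_k(0)|g(0)|^2$. The remaining assertions now follow from Lemma \ref{lem:order}(iii).
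\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For (i) we take $\mu\equiv0$, and for (ii) we take $B\equiv1$ and $\mu\equiv-\varepsilon$. We work with the field $b_nB$ and the parameter $\gamma$ given by Lemma \ref{lem:exist}. Then $u=f_ne^{in\theta}$ is a minimizer for $\sigma(b_nB)=-\gamma$ in case (i), and for $\lambda(b_n;1,\gamma)=-\varepsilon$ in case (ii). Moreover, $-1<D<0$ in $(-\infty,0)$.

In case (i), $\delta\equiv0$, $\dot B\le0$ and $\dot B\not\equiv0$. In case (ii), $\dot B\equiv0$, $\delta<0$ and \eqref{eq:qrho} holds. In both cases, the right-hand side of \eqref{eq:W} is non-positive and not identically zero. Hence $W\le0$, with strict inequality near $s=0$. By Lemma \ref{lem:Z} with $s_1=0$,
\[
\int_{-\infty}^0v\,r^2f^2\,ds<0 .
\]
Let $r_0$ be the radius at which $v$ vanishes, or $r_0=1$ if $v<0$ everywhere. Since $\Phi/r^2$ is now positive and non-increasing,
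\[
\frac{b_n}{4\pi}\,\frac{d}{db}Q_{bB,\mu,\gamma}[u]\Big|_{b=b_n}=\int_{-\infty}^0v\,\Phi f^2\,ds\le\frac{\Phi(r_0)}{r_0^2}\int_{-\infty}^0v\,r^2f^2\,ds<0 .
\]
Using $u$ as a trial function for $b>b_n$, we obtain (i) and (ii).

For (iii), we apply Lemma \ref{lem:exist} to $B=1+r$, $\mu\equiv0$ and $n=1$, and we set $B_1:=b_1B$. Let $G\ge0$ be a $C^1$ field supported in $[0,r_1]$, with $\Phi_G(1)=1$. The derivative of $Q_{B_1+tG,0,\gamma}[u]$ at $t=0$ is $4\pi\int v\,\Phi_Gf^2\,ds$. As $r_1\to0$, it tends to $4\pi\int vf^2\,ds$, which is negative by \eqref{eq:crossing}. We fix $r_1$ small. For $t>0$ small, $B_2:=B_1+tG$ is still increasing, and $\sigma(B_2)<\sigma(B_1)$.
\end{proof}

\section{Strong fields on curved disks}\label{s:large}

We now prove Theorem \ref{th:caps}. Throughout this section,
\[
B=bw,\qquad\mu=\lambda_\Sigma(b)\,w,\qquad\gamma=0,\qquad\eta:=\lambda_\Sigma(b)/b .
\]
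Let $n$ be the angular momentum of a ground state.

\subsection{Convergence to the half-line model}

We set $a:=bw(1)$ and $t:=-\sqrt a\,s$, and we define
\[
F(t):=\frac{f_n(s)}{f_n(0)},\qquad X(t):=\frac{v_n(s)}{\sqrt a},\qquad\omega(t):=\frac{\varrho(s)}a,\qquad\zeta:=X(0).
\]
With dots now denoting derivatives in $t$,
\[
-\ddot F+X^2F=\eta\,\omega F,\qquad F(0)=1,\qquad\dot F(0)=0,\qquad\dot X=-\omega .
\]
As $b\to+\infty$, the positive function $\omega$ stays bounded and tends to $1$ locally uniformly.

Take as a trial function a compactly supported approximation of $u_0(t)$, with the angular momentum closest to $\Phi(1)-\xi_0\sqrt a$. This gives $\limsup\eta\le\Theta_0<1$. Hence $\mu<B$ for large $b$, and Lemma \ref{lem:order} applies.

\begin{lemma}\label{lem:limit}
As $b\to+\infty$, we have $\zeta\to\xi_0$, $\eta\to\Theta_0$ and $F\to u_0/u_0(0)$ locally uniformly. In addition, $F\le Ce^{-t}$ and $|X|\le C(1+t)$, with $C$ independent of $b$.
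\end{lemma}

\begin{proof}
Since $P_n(0)=\sqrt a\,\zeta$, integrating \eqref{eq:P} gives
\[
\zeta\ge(1-\eta)\int_0^\infty\omega F^2\,dt>0 .
\]
If $\zeta$ is large, then $X^2-\eta\omega\ge\zeta^2/4$ in $[0,1]$, so $F\ge\cosh(\zeta t/2)$ there. This contradicts the previous inequality. Thus $\zeta$ is bounded, which gives the bound on $X$.

The inequality $P_n>0$ reads $\dot F<XF$. Since $X$ is decreasing and $X\le-1$ beyond a fixed point, we obtain $F\le Ce^{-t}$.

Along a subsequence, $(\zeta,\eta)\to(\zeta_\infty,\eta_\infty)$, and $F$ converges to an $L^2$ Neumann eigenfunction of $-\frac{d^2}{dt^2}+(t-\zeta_\infty)^2$ with eigenvalue $\eta_\infty\le\Theta_0$. By the definition of $\Theta_0$ and the uniqueness of $\xi_0$, the limit is the one stated.
\end{proof}

It follows that $n=\Phi(1)-\sqrt a\,\zeta\to+\infty$ and that
\begin{equation}\label{eq:na}
\frac na\to\frac1{w(1)}\int_0^1w\,r\,dr=\frac{2\pi|\Sigma|}{|\partial\Sigma|^2}.
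\end{equation}
If the ground state were simple for all large $b$, then $n$ would be locally constant, hence bounded. By Lemmas \ref{lem:positive} and \ref{lem:order}, there is therefore a sequence $b_j\to+\infty$ at which two consecutive angular momenta $n-1$ and $n$ both carry a ground state.

\subsection{The slope at a crossing}

At $b=b_j$, we have $D_n(0)=0$ and $-1<D_n\le0$. Let $\lambda_n(b)$ denote the $n$-th branch, so that $(\lambda_\Sigma)'_+(b_j)\le\frac{d\lambda_n}{db}(b_j)$. We write $\Phi=v_n+n$ in the Feynman--Hellmann formula and use \eqref{eq:crossing}:
\[
\frac{d\lambda_n}{db}\int\varrho f_n^2\,ds=2\int v_n\Phi f_n^2\,ds=2\int v_n^2f_n^2\,ds-n\int(1-D_n^2)f_n^2\,ds .
\]
In the variable $t$, this is
\begin{equation}\label{eq:slope}
\frac{d\lambda_n}{db}\int_0^\infty\omega F^2\,dt=2\int_0^\infty X^2F^2\,dt-\frac na\int_0^\infty(1-D_n^2)F^2\,dt .
\end{equation}
By \eqref{eq:D},
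\[
F^2D_n=\int_t^\infty\Big(2X+a^{-1/2}(1-D_n^2)\Big)F^2 .
\]
With $x:=t-\xi_0$, Lemma \ref{lem:limit} then shows that $D_n\to-\varphi$ pointwise, where
\[
\varphi:=u_0^{-2}\int_t^\infty2x\,u_0^2,\qquad|\varphi|\le1 .
\]

It remains to compute two integrals. Differentiating $u_0^2\varphi$, we find
\[
u_0^2\varphi=(\Theta_0-x^2)u_0^2+\dot u_0^2 ,
\]
so $\varphi(0)=0$ and $\dot\varphi(0)=2\xi_0$. Integrating this identity gives $\int u_0^2\varphi=2\Theta_0-2\int x^2u_0^2$. Integrating $\frac d{dt}(xu_0^2\varphi)=u_0^2\varphi-2x^2u_0^2$ gives $\int u_0^2\varphi=2\int x^2u_0^2$. Hence
\[
2\int_0^\infty x^2u_0^2\,dt=\Theta_0 .
\]
Next, with $l:=\dot u_0/u_0$, we have $\dot l=-\varphi$ and $\dot\varphi=-2x-2l\varphi$. Therefore $\frac d{dt}(u_0^2\dot\varphi)=-2(1-\varphi^2)u_0^2$, and
\[
\int_0^\infty(1-\varphi^2)u_0^2\,dt=\xi_0\,u_0(0)^2 .
\]
By dominated convergence, \eqref{eq:na} and \eqref{eq:slope} now give
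\[
\frac{d\lambda_n}{db}(b_j)\to\Theta_0-\xi_0\,u_0(0)^2\,\frac{2\pi|\Sigma|}{|\partial\Sigma|^2}.
\]

For a cap of radius $\vartheta$, we have $2\pi|\Sigma|/|\partial\Sigma|^2=(1+\cos\vartheta)^{-1}$. Since $\Theta_0=\xi_0^2$, the limit is negative exactly when $1+\cos\vartheta<u_0(0)^2/\xi_0$. As $\lambda_\Sigma(b)\to+\infty$, the map is then not monotone in any half-line. This completes the proof of Theorem \ref{th:caps}.\qed

\end{document}
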